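\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\allowdisplaybreaks
\def\Eb{\mathbb{E}}\def\Pb{\mathbb{P}}\def\Qb{\mathbb{Q}}\def\Rb{\mathbb{R}}\def\Zb{\mathbb{Z}}
\def\Ac{\mathcal{A}}\def\Bc{\mathcal{B}}\def\Fc{\mathcal{F}}\def\Hc{\mathcal{H}}\def\Ic{\mathcal{I}}
\def\Nc{\mathcal{N}}\def\Tc{\mathcal{T}}\def\Vc{\mathcal{V}}
\def\d{\mathrm{d}}\def\ind{\mathbf{1}}\def\ii{\mathrm{i}}\def\oP{\overline{\Psi}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\numberwithin{equation}{section}
\title{Non-Gaussian fluctuations of trapped random walks:\\ a sharp criterion and supercritical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study biased random walks whose trapping times have infinite variance. For the randomly trapped random walk on $\Zb$ we give a necessary and sufficient condition for convergence of the hitting times under an arbitrary centring and scaling. We then determine the scaling limits of the biased walk on a supercritical Galton-Watson tree with leaves, for every bias at which the trapping times have infinite variance. This covers the non-Gaussian ballistic regime conjectured by Ben Arous and Fribergh and both critical biases. The limits hold annealed and quenched, with no moment assumption on the offspring law. Finally we show that, for all but finitely many biases in this range, convergence can only hold along subsequences.
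\end{abstract}

\section{Introduction}\label{s:int}
The randomly trapped random walk (RTRW) of \cite{BCCR} is a common framework for the Bouchaud trap model and for walks on random graphs with dead ends. In the absence of a bias, its scaling limits were classified in \cite{BCCR} on $\Zb$ and in \cite{CW} on $\Zb^d$ for $d\geq2$. The biased walk on $\Zb$ was studied by Bowditch \cite{BoCLT,Bo}, who applied it to subcritical Galton-Watson (GW) trees as a step towards supercritical trees. In this paper we replace the sufficient conditions of \cite{Bo} by a necessary and sufficient one, and we carry out the step to supercritical trees. For background we refer to the survey \cite{BF}.

We first define the RTRW. Fix $\beta>1$ and let $Y$ be the nearest-neighbour walk on $\Zb$ which starts at $0$ and steps to the right with probability $\beta/(\beta+1)$. Its speed is $\upsilon=(\beta-1)/(\beta+1)$. Independently of $Y$, take i.i.d.\ random probability measures $(\omega_x)_{x\in\Zb}$ on $(0,\infty)$ and, given these, independent variables $\eta_{x,i}$ with laws $\omega_x$. The RTRW $X$ follows the path of $Y$ and waits for time $\eta_{x,i}$ on its $i$th visit to $x$. We write $\Pb$ for the annealed law, $\eta_0:=\eta_{0,1}$, and $\Delta_x$ for the first time that $X$ reaches level $\lfloor x\rfloor$. The space of c\`adl\`ag functions on $[0,\infty)$ is denoted by $D_U$, $D_{J_1}$ or $D_{M_1}$ according to whether it carries the locally uniform, $J_1$ or $M_1$ topology (see \cite{Wh}), and $\Rightarrow$ denotes convergence in distribution.

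When $\Eb[\eta_0^2]<\infty$ the walk satisfies an invariance principle \cite{BoCLT}. For infinite variance, \cite[Theorems 1 and 2]{Bo} give functional limits under scalings which vary regularly with index $1/\alpha$, for $\alpha\in(0,1)\cup(1,2)$. They assume asymptotics for every integer moment of the quenched Laplace transform of $\eta_0$. In Section \ref{s:rtrw} we show that convergence is decided by a single random variable, the total time $\Theta$ that $X$ spends at the origin. Let $\Theta_1,\Theta_2,\dots$ be independent copies of $\Theta$.

\begin{thm}\label{t:rtrw}
Suppose that $\Eb[\eta_0^2]=\infty$. Let $n_k\to\infty$ be integers and let $a_k>0$ and $b_k\in\Rb$ be arbitrary. Then $(\Delta_{n_k}-b_k)/a_k$ converges in distribution if and only if $(\Theta_1+\dots+\Theta_{n_k}-b_k)/a_k$ does, and the limits coincide. In this case the limit is the law at time $1$ of a L\'evy process $\Vc$, and
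\begin{equation}\label{e:A}
\left(\frac{\Delta_{n_kt}-b_kt}{a_k}\right)_{t\geq0}\Rightarrow\Vc\qquad\text{in }D_{M_1}.
\end{equation}
If moreover $b_k/a_k\to\infty$ then, jointly with \eqref{e:A},
\begin{equation}\label{e:B}
\left(\frac{X_{b_kt}-n_kt}{n_ka_k/b_k}\right)_{t\geq0}\Rightarrow-\Vc\qquad\text{in }D_{M_1}.
\end{equation}
If instead $b_k=0$ and $\Vc$ is strictly increasing then, jointly with \eqref{e:A},
\begin{equation}\label{e:C}
\left(X_{a_kt}/n_k\right)_{t\geq0}\Rightarrow\Vc^{-1}\qquad\text{in }D_U.
\end{equation}
\end{thm}

In particular, $\Delta_n$ has a non-degenerate scaling limit along the full sequence exactly when $\Theta$ lies in the domain of attraction of a stable law. The indices $1$ and $2$ are included.

In Section \ref{s:gw} we turn to trees. Let $\xi$ be an offspring variable with masses $p_k$, generating function $f$ and extinction probability $q$. We always assume that $p_0>0$ and $p_0+p_1<1$. Let $\Tc$ be the GW-tree conditioned to survive, either supercritical ($1<\Eb[\xi]\leq\infty$) or subcritical ($\Eb[\xi]<1$). The $\beta$-biased walk $X$ starts at the root and chooses among the neighbours of its position with weight $\beta$ for each child and weight $1$ for the parent. Its level is its distance $|X_t|$ from the root. We write $P^{\Tc}$ for its quenched law and set
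\[\mu:=f'(q)\in(0,1),\qquad \gamma:=\frac{\log(1/\mu)}{\log\beta}.\]
For subcritical trees only, we impose a condition on the size-biased variable $\xi^*$, which has masses $kp_k/\mu$:
\begin{equation}\label{e:M}
\Eb[\xi^2]<\infty\quad\text{and}\quad\lim_{y\to\infty}w(y)\Pb(\xi^*>y)=0,\qquad\text{where } w(y):=\begin{cases}y^{\gamma\vee1},&\gamma\neq1,\\ y\log y,&\gamma=1.\end{cases}
\end{equation}

On a supercritical tree the walk has a speed $\nu_\beta$, which for $\beta>1$ is positive exactly when $\gamma>1$ \cite{LPP96}. A central limit theorem for $\gamma>2$ is proved in \cite{BoQ}. For $\gamma<1$ and $\Eb[\xi^2]<\infty$, Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} proved annealed convergence of $\Delta_n/n^{1/\gamma}$ along the sequences $\lfloor\varsigma\mu^{-k}\rfloor$. This was extended in \cite{BoE} to offspring laws attracted to a stable law and to subcritical trees. For $1<\gamma<2$, \cite[Theorem 3]{Bo} gives subsequential limits on subcritical trees with $\Eb[\xi^{2+\gamma}]<\infty$. The supercritical counterpart is left open there, with the remark that it would confirm \cite[Conjecture 3.3]{BF}. Our second theorem contains this counterpart.

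\begin{thm}\label{t:gw}
Let $0<\gamma\leq2$, and let $\Tc$ be supercritical, or subcritical and satisfy \eqref{e:M}. There is a continuous $\Psi:(0,\infty)\to(0,\infty)$ with $\Psi(\beta t)=\Psi(t)$ such that the following statements hold, with $|X|$ in place of $X$ and with $\oP:=(\log\beta)^{-1}\int_1^\beta\Psi(t)t^{-1}\d t$.
\begin{enumerate}[i)]
\item Let $\gamma<2$. Put $b(n)=0$ if $\gamma<1$ and $b(n)=n/\nu_\beta$ if $\gamma>1$. If $\gamma=1$, let $b(n)\sim\oP n\log n$ be given by \eqref{e:b}. Suppose that $n_k\to\infty$ and $n_k\mu^{j_k}\to\varsigma\in(0,\infty)$ for some integers $j_k$. Then \eqref{e:A} holds with $a_k=n_k^{1/\gamma}$, $b_k=b(n_k)$ and
\[\Eb[e^{\ii\theta\Vc_1}]=\exp\left(\int_0^\infty\big(e^{\ii\theta x}-1-\ii\theta\chi(x)\big)\Pi_\varsigma(\d x)\right),\qquad\Pi_\varsigma(x,\infty)=\frac{\Psi(\varsigma^{1/\gamma}x)}{x^\gamma},\]
where $\chi(x)$ is $0$, $x\wedge1$ or $x$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. It holds jointly with \eqref{e:B} if $\gamma\geq1$ and with \eqref{e:C} if $\gamma<1$.
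\item Let $\gamma=2$. Then \eqref{e:A} and \eqref{e:B} hold jointly along the full sequence $n_k=k$, with $a_k=(\oP k\log k)^{1/2}$, $b_k=k/\nu_\beta$ and $\Vc$ a standard Brownian motion.
\item In the supercritical case these convergences also hold under $P^\Tc$, for almost every $\Tc$, with the same centring and the same limits.
\end{enumerate}
\end{thm}

For example, if $\mu^{-1/2}<\beta<\mu^{-1}$ and $n_k=\lfloor\varsigma\mu^{-k}\rfloor$ then
\[\left(\frac{\Delta_{n_kt\nu_\beta}-n_kt}{n_k^{1/\gamma}},\frac{|X_{n_kt}|-n_kt\nu_\beta}{n_k^{1/\gamma}}\right)_{t\geq0}\Rightarrow\big(\Vc_{\nu_\beta t},-\nu_\beta\Vc_{\nu_\beta t}\big)_{t\geq0}.\]
Every sequence tending to infinity has a subsequence as in part i). Hence $(|X_n|-n\nu_\beta)/n^{1/\gamma}$ is tight and all of its limit points are identified. At $\beta=1/\mu$ the theorem gives $|X_n|\log(n)/n\to1/\oP$ in probability. For subcritical trees with $1<\gamma<2$, condition \eqref{e:M} follows from $\Eb[\xi^{1+\gamma}]<\infty$, and we show at the end of Section \ref{s:gw} that its exponent is optimal. For comparison, the order of the fluctuations has been studied for percolation on a ladder in \cite{LM} (including the order $n/\log n$ at criticality) and on $\Zb^d$ in \cite{BC}. Stable limits for trees with random non-lattice biases were obtained in the sub-ballistic regime in \cite{Ha}.

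In Section \ref{s:lat} we ask whether the subsequences are needed. This is proved in \cite[Theorem 1.2]{BFGH} for sufficiently large $\beta$, which says nothing about the ballistic regime, and it is conjectured in \cite[Remark 1.1]{BFGH} for all $\beta>1/\mu$.

\begin{thm}\label{t:lat}
Fix an offspring law which is supercritical, or subcritical with a finite exponential moment. For all but finitely many $\beta>\mu^{-1/2}$, the function $\Psi$ is not constant and no centring and scaling of $(\Delta_n)_{n\geq1}$ converges in $\Pb$-distribution to a non-degenerate limit. The same then holds for $(|X_n|)_{n\geq1}$ if $1<\gamma<2$.
\end{thm}

We have not been able to show that the finite exceptional set is empty.

Theorem \ref{t:gw} rests on an exact asymptotic for the tail of a regeneration time, Proposition \ref{p:tail}. We borrow from \cite{BFGH} the comparison of the backbone walk with a walk on $\Zb$, and the form of the limiting time in a deep trap. We derive that form from the branching structure of edge crossings, as in \cite{KKS}, which treats all values of $\gamma$ at once. For Theorem \ref{t:lat} we show that a Fourier coefficient of $\Psi$ is a product of quasi-analytic functions of the bias. Throughout, $c$ and $C$ are positive constants which may change from line to line.

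\section{From regeneration times to the walk}\label{s:tr}
For a walk on $\Zb$ or on a tree, call $m\geq1$ a \emph{regeneration time} if the level at time $m$ is greater than all earlier levels and no greater than any later level. For a biased walk on $\Zb$, the first such time and the gaps between successive ones have exponential moments \cite[Lemma 5.1]{DPZ}. In both of our models we will prove a limit theorem at regeneration times. The next lemma transfers it to the walk.

Let $X$ be a right-continuous process on $\Zb$ which starts from $0$ and has steps $\pm1$. Let $0=T_0<T_1<\dots$ be random times, tending to infinity, such that $R_j:=X_{T_j}$ is strictly increasing. For a constant $\ell>0$ put
\[d_j:=\sup_{T_{j-1}\leq t\leq T_j}|X_t-R_{j-1}|,\quad \varepsilon_k(A):=\max_{1\leq j\leq An_k}\frac{|R_j-j\ell|+d_j}{n_k},\quad V_k(t):=\frac{T_{\lfloor n_kt/\ell\rfloor}-b_kt}{a_k}.\]

\begin{lem}\label{l:tr}
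Suppose that $V_k$ converges in distribution in $D_{J_1}$ to a L\'evy process $\Vc$, and that $(1+|b_k|/a_k)\varepsilon_k(A)\to0$ in probability for every $A$. Then \eqref{e:A} holds, jointly with \eqref{e:B} or \eqref{e:C} under the respective conditions stated in Theorem \ref{t:rtrw}.
\end{lem}
\begin{proof}
Let $F_k(t)=T_{\lfloor n_kt/\ell\rfloor}$ and $G_k(t)=\Delta_{n_kt}$. For $y\in[T_{j-1},T_j)$ their right-continuous inverses are $F_k^{-1}(y)=j\ell/n_k$ and $G_k^{-1}(y)=(1+\sup_{s\leq y}X_s)/n_k$. Since $d_j\geq1$, it follows that
\begin{equation}\label{e:inv}
|F_k^{-1}(y)-G_k^{-1}(y)|+|G_k^{-1}(y)-X_y/n_k|\leq C\varepsilon_k(A)\qquad\text{for }y<T_{\lfloor An_k\rfloor}.
\end{equation}
Below this height, the completed graphs of the non-decreasing functions $F_k$ and $G_k$ can therefore be traversed together, at equal heights and with time coordinates within $C\varepsilon_k(A)$ of each other. Apply the affine map $(t,y)\mapsto(t,(y-b_kt)/a_k)$. We obtain parametrisations of the completed graphs of $V_k$ and of the process in \eqref{e:A} at distance at most $C(1+|b_k|/a_k)\varepsilon_k(A)$. As $A$ is arbitrary, \eqref{e:A} follows.

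We now use two deterministic facts, together with the Skorohod representation. If $c_k\to\infty$ and $c_k(x_k-\mathrm{id})\to y$ in $D_{M_1}$ with $y(0)=0$, then $c_k(x_k^{-1}-\mathrm{id})\to-y$ in $D_{M_1}$ \cite[Theorem 13.7.1]{Wh}. The inverse map from $D_{M_1}$ to $D_U$ is continuous at unbounded, strictly increasing functions \cite[Corollary 13.6.4]{Wh}. Apply the first to $x_k=G_k/b_k$ with $c_k=b_k/a_k$, and the second to $G_k/a_k$. This gives \eqref{e:B} and \eqref{e:C} with $n_kG_k^{-1}$ in place of $X$. In both cases, for $t$ in a compact set, the times involved are smaller than $T_{\lfloor An_k\rfloor}$ with probability close to one when $A$ is large. So \eqref{e:inv} completes the proof.
\end{proof}

To verify the first hypothesis we use Skorohod's theorem \cite[Theorem 16.14]{Ka}. It states that if the row sums of an array with i.i.d.\ rows of diverging lengths converge in distribution, then the partial sum processes converge in $D_{J_1}$ to the corresponding L\'evy process.

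\section{Randomly trapped random walks}\label{s:rtrw}
In this section we prove Theorem \ref{t:rtrw}. As in \cite{CW,Bo} we group the sites according to how often they are visited, but we use this to construct a coupling. For $x\geq0$, the total number $L_x$ of visits of $Y$ to $x$ satisfies $\Pb(L_x=l)=\upsilon(1-\upsilon)^{l-1}$. Let
\[\Xi_n:=\sum_{x=0}^{n-1}\sum_{i=1}^{L_x}\eta_{x,i},\qquad A_l:=\#\{0\leq x<n:L_x=l\}.\]
The sum $\Xi'_n:=\Theta_1+\dots+\Theta_n$ has the same form, with the $L_x$ replaced by independent variables of the same law. Denote the corresponding counts by $A_l'$.

\begin{lem}\label{l:cpl}
The sequence $\Delta_n-\Xi_n$ is tight. For each $n$ there is a coupling such that, for all $a>0$,
\[\Eb[|\Xi_n-\Xi_n'|\wedge a]\leq C\sqrt n\,\Eb[\eta_0\wedge a].\]
\end{lem}
\begin{proof}
The difference $|\Delta_n-\Xi_n|$ is at most the time spent to the left of $0$ plus the time spent to the left of $n$ after $\Delta_n$. These two variables are finite and have the same law, which gives tightness.

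For $0\leq x<y$, the number of visits to $x$ before $y$ is hit is independent of $L_y$, and it differs from $L_x$ with probability $\beta^{x-y}$. The covariance of $\ind_{\{L_x=l\}}$ and $\ind_{\{L_y=l\}}$ is thus at most $(1-\upsilon)^{l-1}\wedge\beta^{x-y}$ in modulus. Bounding this minimum by the geometric mean gives
\begin{equation}\label{e:var}
\mathrm{Var}(A_l)+\mathrm{Var}(A_l')\leq Cn(1-\upsilon)^{l/2}.
\end{equation}
Independently of the counts, take independent variables $U_{l,i}$ distributed as $\eta_{0,1}+\dots+\eta_{0,l}$. Realise the two sums as $\sum_l\sum_{i\leq A_l}U_{l,i}$ and $\sum_l\sum_{i\leq A'_l}U_{l,i}$. By subadditivity of $x\mapsto x\wedge a$, the expectation in the statement is at most $\sum_ll\,\Eb|A_l-A_l'|\,\Eb[\eta_0\wedge a]$. As $A_l$ and $A_l'$ have equal means, \eqref{e:var} gives the result.
\end{proof}

Next we show that any scaling for which there is a limit makes this error negligible.

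\begin{lem}\label{l:small}
Suppose that $\Eb[\eta_0^2]=\infty$ and that either $(\Delta_{n_k}-b_k)/a_k$ or $(\Xi'_{n_k}-b_k)/a_k$ converges in distribution. Then $a_k\to\infty$, $n_k\Eb[(\eta_0\wedge a_k)^2]=O(a_k^2)$ and $\sqrt{n_k}\,\Eb[\eta_0\wedge a_k]=o(a_k)$.
\end{lem}
\begin{proof}
Let $\varphi$ be the characteristic function of $\eta_0$. Given the numbers of visits, the sites visited exactly once contribute independent copies of $\eta_0$, which are independent of the rest of the sum. By \eqref{e:var} there are at least $\upsilon n_k/2$ such sites with probability tending to one. The characteristic function of the convergent sequence therefore has modulus at most $|\varphi(\theta/a_k)|^{\upsilon n_k/2}+o(1)$, uniformly in $\theta$. So there is $\delta>0$ such that $n_k(1-|\varphi(\theta/a_k)|^2)\leq C$ for $|\theta|\leq\delta$ and large $k$. Integrating over $\theta$ gives
\[n_k\Eb[(\eta_0-\eta_0')^2\wedge a_k^2]\leq Ca_k^2,\]
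where $\eta_0'$ is an independent copy of $\eta_0$. As $\eta_0-\eta_0'$ has infinite variance, this forces $a_k\to\infty$ and then $n_k=o(a_k^2)$. Restricting to the event that $\eta_0'$ is at most its median gives the second claim. Finally, for fixed $B$, the Cauchy-Schwarz inequality yields
\[\Eb[\eta_0\wedge a_k]\leq B+\Pb(\eta_0>B)^{1/2}\,\Eb[(\eta_0\wedge a_k)^2]^{1/2}.\]
Multiply by $\sqrt{n_k}/a_k$, let $k\to\infty$ and then let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rtrw}]
The equivalence and the equality of the limits follow from Lemmas \ref{l:cpl} and \ref{l:small}. Suppose now that convergence holds.

By Minkowski's inequality, $\Eb[(\Theta\wedge a_k)^2]\leq\Eb[L_0^2]\Eb[(\eta_0\wedge a_k)^2]=O(a_k^2/n_k)$. Hence $\sum_{j\leq n_k}\Theta_j\wedge a_k$ has variance $O(a_k^2)$, and it equals $\Xi'_{n_k}$ with probability bounded away from zero. Tightness then forces
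\begin{equation}\label{e:bk}
b_k=n_k\Eb[\Theta\wedge a_k]+O(a_k)=o(a_k\sqrt{n_k}),
\end{equation}
where we used $\Eb[\Theta\wedge a_k]\leq\Eb[\eta_0\wedge a_k]/\upsilon$ and Lemma \ref{l:small}.

Let $T_j$ be the time at which $X$ performs the step of the $j$th regeneration of $Y$, and let $\ell=\Eb[R_2-R_1]$. The increments $T_j-T_{j-1}$, $j\geq2$, are i.i.d. The numbers of steps made by times $T_{\lfloor n_k/\ell\rfloor}$ and $\Delta_{n_k}$ are functions of $Y$, and each is $n_k/\upsilon+O(\sqrt{n_k})$ in probability. Given $Y$, each holding time has the law of $\eta_0$. Subadditivity and Lemma \ref{l:small} therefore show that $(T_{\lfloor n_k/\ell\rfloor}-\Delta_{n_k})/a_k\to0$ in probability. Skorohod's theorem now gives $V_k\Rightarrow\Vc$ in $D_{J_1}$. By Kolmogorov's inequality and the exponential moments, $\sqrt{n_k}\,\varepsilon_k(A)$ is tight. In view of \eqref{e:bk}, Lemma \ref{l:tr} applies.
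\end{proof}

\section{Random walks on Galton-Watson trees}\label{s:gw}
We recall the standard construction of $\Tc$ (see \cite{AN,BFGH,Bo}). The vertices with an infinite line of descent form the \emph{backbone}. A backbone vertex $x$ has $N_x\geq1$ children on the backbone and $K_x$ other children, called \emph{buds}. The marks $(N_x,K_x)$ are i.i.d.\ copies of a pair $(N,K)$. In the supercritical case $N$ is binomial with parameters $\xi$ and $1-q$, $K=\xi-N$, and the pair is conditioned on $N\geq1$. In the subcritical case $(N,K)=(1,\xi^*-1)$. In both cases $\Eb[K]>0$, and the buds are the roots of independent GW-trees, called \emph{traps}, whose offspring law has generating function $h(z)=f(qz)/q$ and mean $\mu$.

Deleting the excursions of $X$ into traps leaves a $\beta$-biased walk $Y$ on the backbone. Let $\varrho_j$ be the position of $Y$ at its $j$th regeneration time, $R_j=|\varrho_j|$, $T_j$ the time at which $X$ first hits $\varrho_j$, and $\ell=\Eb[R_2-R_1]$. The main estimate of this section is the following.

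\begin{prp}\label{p:tail}
Let $\beta>1$, and let $\Tc$ be supercritical, or subcritical and satisfy \eqref{e:M}. There is a continuous, positive function $\Psi$ with $\Psi(\beta t)=\Psi(t)$ such that, as $t\to\infty$,
\[\Pb(T_2-T_1>t)=(\ell\,\Psi(t)+o(1))\,t^{-\gamma}.\]
\end{prp}

Its hypotheses are in force in Subsections \ref{s:blk} to \ref{s:tail}. There we count the entries into traps between two regenerations, study a single trap, and combine the two. We deduce Theorem \ref{t:gw} in Subsection \ref{s:lim}.

\subsection{Regeneration blocks}\label{s:blk}
Give the root an extra parent, from which the walk always steps back. Let $\Nc$ be the event that this parent is never visited, $\Qb$ the annealed law conditioned on $\Nc$, and $\zeta$ the first regeneration time of $Y$. If $\beta\geq\beta_0>1$, then on any tree the increments of $|Y|$ can be coupled to dominate those of a $\beta_0$-biased walk on $\Zb$. Regeneration times of the latter are then regeneration times of $Y$; these are the super-regeneration times of \cite{BFGH}. Thus $P^\Tc(\Nc)\geq1-1/\beta$, and $\zeta$ has an exponential tail, with or without the conditioning, uniformly in $\beta\geq\beta_0$.

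A \emph{block} $\Bc$ is a possible path $(y_0,\dots,y_\zeta)$ of $Y$ up to time $\zeta$ on $\Nc$, together with the marks of the vertices in $\Ic:=\{y_0,\dots,y_{\zeta-1}\}$. The countable set of blocks does not depend on $\beta$. A given block and $\Nc$ both occur precisely when these marks are present, $Y$ follows the path, and $Y$ then never leaves the subtree of $y_\zeta$. That subtree is unexplored, so the last requirement has probability $\Pb(\Nc)$, which cancels with the conditioning. Hence
\begin{equation}\label{e:blk}
\Qb(\Bc)=\prod_{x\in\Ic}\Pb\big((N,K)=(N_x,K_x)\big)\prod_{i<\zeta}\frac{\beta^{\ind\{|y_{i+1}|>|y_i|\}}}{1+\beta N_{y_i}}.
\end{equation}
The same factorisation gives the usual renewal property (cf.\ \cite{LPP96}): for $j\geq1$, the subtree of $\varrho_j$ and the walk after $T_j$ have law $\Qb$, independently of the past. In particular, the variables $T_j-T_{j-1}$, $j\geq2$, are independent copies of the duration $\tau$ of the first block under $\Qb$.

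For $x\in\Ic$, let $L_x$ be the number of visits of $Y$ to $x$ and put $\kappa_x=K_x/N_x$. For each bud $v$ attached to $\Ic$, let $M_v$ be the number of entries of $X$ into its trap, and put $M=\sum_vM_v$. Let $u(t)$ be $t^\gamma$, $t/\log t$ or $t$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$.

\begin{lem}\label{l:ent}
For every integer $r>\gamma\vee1$,
\[\Eb_\Qb\Big[\sum_vM_v^r\Big]<\infty\qquad\text{and}\qquad\Eb_\Qb\big[(M/u(t))^r\wedge1\big]=o(t^{-\gamma}).\]
Under the assumptions of Theorem \ref{t:lat}, every moment of $\sum_{x\in\Ic}\kappa_x$ under $\Qb$ is bounded uniformly in $\beta\geq\beta_0>1$.
\end{lem}
\begin{proof}
We start with the last claim. The ratio $K/N$ has all moments. This is clear in the subcritical case of Theorem \ref{t:lat}. In the supercritical case, given $\xi=n$, the ratio is at most $n$ and exceeds $2/(1-q)$ with probability at most $Ce^{-cn}$. Without the conditioning on $\Nc$, the marks of the successive new vertices visited by $Y$ are i.i.d., and the $i$th of these vertices lies in $\Ic$ only if $\zeta\geq i$. So for every $r\geq 1$,
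\[\Eb_\Qb\Big[\Big(\sum_{x\in\Ic}\kappa_x\Big)^r\Big]^{1/r}\leq C\,\Eb[(K/N)^{2r}]^{1/2r}\sum_{i\geq1}\Pb(\zeta\geq i)^{1/2r}\leq C.\]

Now condition on the block. At each visit of $Y$ to $x$, the number of entries into a given trap at $x$ is geometric on $\{0,1,\dots\}$ with mean $\beta/(1+\beta N_x)\leq1/N_x$. The number of entries into all traps at $x$ is geometric with mean at most $\kappa_x$. By Minkowski's inequality,
\[\Eb_\Qb\Big[\sum_vM_v^r\,\Big|\,\Bc\Big]\leq C\zeta^r\sum_{x\in\Ic}\kappa_x,\qquad\Eb_\Qb[M^r\mid\Bc]\leq C\zeta^r\max_{x\in\Ic}(1+\kappa_x)^r.\]
In the supercritical case both right-hand sides are integrable, and $u(t)^{-r}=o(t^{-\gamma})$. In the subcritical case, by \eqref{e:blk}, the variables $1+\kappa_x$ are copies of $\xi^*$ which are independent of the path. The first claim then follows from $\Eb[\xi^*]<\infty$. For the second, \eqref{e:M} gives
\[\Eb_\Qb[(M/u)^r\wedge1]\leq C\,\Eb_\Qb[\zeta^{r+1}]\,\Eb[(\xi^*/u)^r\wedge1]\leq\frac C{u^r}\int_0^uy^{r-1}\Pb(\xi^*>y)\,\d y=o(1/w(u)),\]
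and $w(u(t))\sim t^\gamma$.
\end{proof}

\subsection{The time spent in a trap}\label{s:trap}
Let $Z_n$ be the generation sizes of a trap and $\Hc$ its height. Put $\alpha=(\gamma\vee1)+1/2$. Then $\Eb[Z_1^\alpha]<\infty$, by \eqref{e:M} in the subcritical case and because $h(1/q)<\infty$ in the supercritical case. Consequently $\mu^{-n}\Pb(Z_n>0)$ has a positive limit \cite[Theorem B]{LPP95}, so $\Pb(\Hc=n)\sim c_h\mu^n$ for some $c_h>0$. By Yaglom's theorem \cite{AN}, $\mu^{-n}\Pb(Z_n=i)$ also converges for every $i\geq1$. We first look at a deep trap from its last generation, as in the reversed process of \cite{Es}.

\begin{lem}\label{l:rev}
Given $\Hc=n$, the sequence $(Z_{n-j})_{j\geq0}$ converges as $n\to\infty$, in finite-dimensional distributions, to a sequence $(\hat Z_j)_{j\geq0}$ of positive integers. Moreover,
\[\Lambda_n:=\sum_{j=0}^n\beta^{-j}Z_{n-j}\;\Rightarrow\;\Lambda:=\sum_{j\geq0}\beta^{-j}\hat Z_j\]
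and, uniformly in $n\geq J\geq0$,
\begin{equation}\label{e:mom}
\Eb\Big[\Big(\sum_{j=J}^n\beta^{-j}Z_{n-j}\Big)^\alpha\,\Big|\,\Hc=n\Big]\leq C\beta^{-(\alpha-\gamma)J}.
\end{equation}
If $h(z)<\infty$ for some $z>1$ then $\sup_j\Pb(\hat Z_j=i)\leq Ce^{-ci}$.
\end{lem}
\begin{proof}
Fix $\mu'\in(\mu^\alpha,\mu)$. The law of large numbers in $L^\alpha$ gives $\Eb[Z_{k+1}^\alpha\mid Z_k=i]\leq\mu'i^\alpha+Ci$ for all $i\geq0$. Iterating, $\Eb[Z_k^\alpha]\leq C\mu^k$. Thus $\Eb[Z_{n-j}^\alpha\mid\Hc=n]\leq C\mu^{-j}=C\beta^{\gamma j}$, and \eqref{e:mom} follows from Minkowski's inequality.

For positive $i_0,\dots,i_J$, the probability that $(Z_{n-J},\dots,Z_n,Z_{n+1})=(i_J,\dots,i_0,0)$ is $\Pb(Z_{n-J}=i_J)$ times a factor not depending on $n$. It therefore converges after division by $\Pb(\Hc=n)$. The moment bound gives tightness, and \eqref{e:mom} allows us to pass from finite sums to $\Lambda_n$.

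For the last claim, choose $z>1$ inside the disc of convergence of $h$ with $h'(z)<1$. The iterates $z_k=\Eb[z^{Z_k}]$ decrease geometrically to $1$ and satisfy $z_{k+1}-1\leq\mu(z_k-1)(1+C(z_k-1))$. So $z_k-1\leq C\mu^k$, and
\[\Pb(Z_{n-j}=i,\,\Hc=n)\leq\Pb(Z_{n-j}=i)\,i\mu^j\leq C\mu^n\frac{i}{z^i-1}.\qedhere\]
\end{proof}

Let $U(m)$ be the total duration of $m$ excursions into the same trap, counting the steps into and out of it. Let $W_m$ be the sum of a $\mathrm{Bin}(m,1-1/\beta)$ number of independent exponential variables with mean $\beta/(\beta-1)$, taken independent of $\Lambda$. Define
\begin{equation}\label{e:psi}
\psi_m(t):=c_h\,t^\gamma\sum_{n\in\Zb}\mu^n\,\Pb(2\beta^n\Lambda W_m>t).
\end{equation}

\begin{lem}\label{l:trap}
For $m\geq1$ the function $\psi_m$ is continuous and positive, $\psi_m(\beta t)=\psi_m(t)$, and
\[\lim_{t\to\infty}\big(t^\gamma\Pb(U(m)>t)-\psi_m(t)\big)=0.\]
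Both terms are at most $Cm^\gamma$, uniformly in $m$ and $t$.
\end{lem}
\begin{proof}
Fix the trap. For a vertex $y$ of generation $|y|$ in it, let $D_y$ be the number of steps to $y$ from its parent. Then $U(m)=2\sum_yD_y$. Between an arrival at $y$ from its parent and the next return to that parent, the number of steps to a given child of $y$ is geometric with mean $\beta$. Along any line of descent, $D$ is therefore a GW-process with this offspring law started from $m$ individuals, whatever the shape of the trap. The martingale of this linear fractional process is bounded in every $L^p$ and its limit has the law of $W_m$ (see \cite{AN}). In quenched norms we thus have
\begin{equation}\label{e:D}
\Vert\beta^{-|y|}D_y\Vert_\alpha\leq Cm,\qquad\Vert\beta^{-|y|}D_y-\beta^{-|z|}D_z\Vert_2^2\leq Cm\beta^{-|z|}\quad\text{if $z$ is an ancestor of $y$.}
\end{equation}
The first bound, Minkowski's inequality and \eqref{e:mom} give $\Eb[U(m)^\alpha\mid\Hc=n]\leq C(m\beta^n)^\alpha$. Hence
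\begin{equation}\label{e:dom}
\Pb(U(m)>t,\,\Hc=n)\leq C\mu^n\big((m\beta^n/t)^\alpha\wedge1\big).
\end{equation}
Since $\alpha>\gamma$, summing over $n$ gives $\Pb(U(m)>t)\leq C(m/t)^\gamma$.

We claim that $\beta^{-n}U(m)\Rightarrow2\Lambda W_m$ given $\Hc=n$. Fix $i$ and $J$. The probability that two vertices of generation $i$ have descendants in generation $n-J$ is at most
\[\Eb[(Z_i\mu^{n-J-i})^2\wedge1]\leq\Eb[(Z_i\mu^{n-J-i})^{\alpha\wedge2}]=o(\mu^n).\]
So, with conditional probability tending to one, generations $n-J,\dots,n$ all descend from a single vertex $z$ of generation $i$. For such a trap, \eqref{e:D} gives
\[\big\Vert\beta^{-n}U(m)-2\Lambda_n\beta^{-i}D_z\big\Vert_1\leq Cm\Big(\beta^{-i/2}\Lambda_n+\sum_{j=J+1}^n\beta^{-j}Z_{n-j}\Big).\]
The quenched law of $\beta^{-i}D_z$ does not depend on the trap, and it tends to that of $W_m$ as $i\to\infty$. The claim follows from Lemma \ref{l:rev} on letting $n\to\infty$ and then $i,J\to\infty$.

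The law of $\Lambda W_m$ has no atom in $(0,\infty)$. By the claim and dominated convergence, which \eqref{e:dom} justifies, for every $x>0$ we have
\[\mu^{-k}\Pb(U(m)>x\beta^k)=\sum_{n\geq-k}\mu^{-k}\Pb(U(m)>x\beta^k,\,\Hc=k+n)\;\longrightarrow\;x^{-\gamma}\psi_m(x).\]
The same domination shows that the limit is continuous. The functions on the left are monotone, so the convergence is uniform for $x\in[1,\beta]$. Periodicity follows from $\mu\beta^\gamma=1$, and positivity from $\Pb(W_m>0)>0$.
\end{proof}

\subsection{The tail of the regeneration time}\label{s:tail}
\begin{proof}[Proof of Proposition \ref{p:tail}]
Let $\Fc$ be generated by the block and the numbers $M_v$. Under $\Qb$ we have $\tau=\zeta+\sum_vU_v$ where, given $\Fc$, the $U_v$ are independent with the laws of $U(M_v)$. Set $\psi_0=0$ and define
\begin{equation}\label{e:Psi}
\Psi(t):=\ell^{-1}\,\Eb_\Qb\Big[\sum_v\psi_{M_v}(t)\Big].
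\end{equation}
By Lemmas \ref{l:ent} and \ref{l:trap}, $\Psi$ is finite, continuous, positive and invariant under $t\mapsto\beta t$. It suffices to show that
\[E_t:=t^\gamma\Qb(\tau>t\mid\Fc)-\sum_v\psi_{M_v}(t)\]
tends to zero in $L^1(\Qb)$.

Given $\Fc$ there are finitely many summands. For fixed $\delta>0$, the probability that two of them exceed $\delta t$ is $O(t^{-2\gamma})$. So, for any $\varepsilon\in(0,1)$,
\[\sum_v\Qb(U_v>t\mid\Fc)-O(t^{-2\gamma})\leq\Qb(\tau>t\mid\Fc)\leq\sum_v\Qb(U_v>(1-\varepsilon)t\mid\Fc)+O(t^{-2\gamma}).\]
Each $\psi_m$ is uniformly continuous in $\log t$, so Lemma \ref{l:trap} gives $E_t\to0$ almost surely.

For the domination we use Chernoff's bound: independent variables $G_v\in[0,y]$ satisfy $\Pb(\sum_vG_v\geq ry)\leq(e\sum_v\Eb[G_v]/(ry))^r$. Take $r$ as in Lemma \ref{l:ent}, $y=t/(2r)$ and $G_v=U_v\wedge y$. By subadditivity and Lemma \ref{l:trap}, $\Eb[U(m)\wedge t]\leq m\Eb[U(1)\wedge t]\leq Cmt/u(t)$ for $t\geq2$. Adding the probabilities that $\zeta>t/2$ or that some $U_v$ exceeds $y$, we obtain
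\[|E_t|\leq C\sum_vM_v^\gamma+t^\gamma\ind_{\{\zeta>t/2\}}+Ct^\gamma\big((M/u(t))^r\wedge1\big).\]
By Lemma \ref{l:ent} the first term is integrable, and the other two have expectations tending to zero. Dominated convergence completes the proof.
\end{proof}

\subsection{Annealed and quenched convergence}\label{s:lim}
For $\gamma>1$ the law of large numbers gives $\nu_\beta=\ell/\Eb_\Qb[\tau]$. For $\gamma=1$ we define
\begin{equation}\label{e:b}
b(n):=\frac n\ell\,\Eb_\Qb[\tau\wedge n],
\end{equation}
which is asymptotic to $\oP n\log n$ by Proposition \ref{p:tail}. In every case of Theorem \ref{t:gw}, write $a(n)$ and $b(n)$ for the scaling and centring at level $n$.

\begin{proof}[Proof of Theorem \ref{t:gw}]
For $n\geq2$ let $r_n=\lceil\log^2n\rceil$ and
\[V_n^*(t):=\frac{T_{r_n+\lfloor nt/\ell\rfloor}-T_{r_n}-b(n)t}{a(n)}.\]
This is a centred partial sum process of independent copies of $\tau$. In case i), Proposition \ref{p:tail} gives
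\[\frac{n_k}\ell\,\Qb(\tau>xa_k)\to\Pi_\varsigma(x,\infty)\qquad\text{and}\qquad\frac{n_k}\ell\,\Qb(\tau>xa_k)\leq Cx^{-\gamma}.\]
The bound controls small and large values of $x$. So the classical criterion for triangular arrays \cite[Chapter 15]{Ka} yields $V^*_{n_k}(1)\Rightarrow\Vc_1$, with no Gaussian part and with the stated compensation $\chi$. In case ii) we have $\Eb_\Qb[\tau^2\ind_{\{\tau\leq t\}}]\sim2\ell\,\oP\log t$. This is slowly varying and $(n/\ell)\Eb_\Qb[\tau^2\ind_{\{\tau\leq a(n)\}}]\sim a(n)^2$, so $V_n^*(1)$ is asymptotically standard normal. In both cases Skorohod's theorem gives $V^*_{n_k}\Rightarrow\Vc$ in $D_{J_1}$.

We next note some almost sure bounds. Eventually $T_j-T_{j-1}\leq j^{2/\gamma}$, so $T_{r_n}=o(a(n))$. Also $r_nb(n)/n=o(a(n))$. Hence $V_k$ is, up to a uniformly small error, the process $V^*_{n_k}$ delayed by the vanishing time $r_{n_k}\ell/n_k$, and it has the same limit. A trap has height at least $x$ with probability at most $\mu^x$, so
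\[\Pb(d_2>2x+1)\leq\Qb(\zeta>x)+\Eb_\Qb[M]\mu^x.\]
Thus $\max_{j\leq n}d_j=O(\log n)$ and, by the law of the iterated logarithm, $\varepsilon_k(A)=O((\log\log n_k/n_k)^{1/2})$ almost surely. In every case $b_k/a_k=O((n_k/\log n_k)^{1/2})$. Lemma \ref{l:tr} now proves i) and ii), because $b_k/a_k\to\infty$ when $\gamma\geq1$, and $\Vc$ is a subordinator with infinite L\'evy measure when $\gamma<1$.

These almost sure bounds also hold under $P^\Tc$ for almost every $\Tc$. So for iii) it remains to prove quenched convergence of $V_{n_k}^*$, for which we use the two-walk method of \cite{BS}. Let $X'$ be a second walk on the same tree, conditionally independent of $X$, with regeneration points $\varrho_j'$. Write $r=r_n$ and let $\Ac$ be the event that $X'$ never visits $\varrho_r$ and $X$ never visits $\varrho_r'$.

The event $\Ac$ occurs precisely when each of the two backbone paths up to the $r$th regeneration avoids the endpoint of the other. The subtrees of the two endpoints are then disjoint and unexplored by these paths. Decomposing over the paths as in \eqref{e:blk} shows that, given $\Ac$, the walks after their $r$th regenerations are independent with law $\Qb$. For any measurable $F$ with $|F|\leq1$ it follows that
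\[\mathrm{Var}\big(E^\Tc[F(V_n^*)]\big)\leq2\Pb(\Ac^c)\leq4\Pb(X'\text{ visits }\varrho_r).\]

To reach $\varrho_r$, the walk $X'$ must pass through $\varrho_1,\dots,\varrho_{r-1}$ in turn. Suppose that $N_{\varrho_j}\geq2$. From $\varrho_j$ its backbone walk then has probability at least $(1-1/\beta)/3$ of stepping to a child off the path to $\varrho_r$ and never returning. The variables $N_{\varrho_j}$, $j\geq1$, are i.i.d., and on a supercritical tree they exceed $1$ with positive probability. Conditioning on $\Tc$ and $X$, we conclude that $\Pb(X'\text{ visits }\varrho_r)\leq Ce^{-cr}$.

The variances are therefore summable in $n$, and $E^\Tc[F(V_n^*)]-\Eb[F(V_n^*)]\to0$ almost surely along the full sequence. Applying this to a countable convergence-determining family of bounded continuous functions on $D_{J_1}$ proves iii).
\end{proof}

We finish by showing that the exponent in \eqref{e:M} is optimal. Take a subcritical tree with $\Eb[\xi^2]<\infty$ and $1<\gamma<2$. Suppose that \eqref{e:A} holds with $n_k=\lfloor\mu^{-k}\rfloor$, $a_k=n_k^{1/\gamma}$ and $b_k=n_k/\nu_\beta$. We still have $\Eb_\Qb[M]<\infty$, so $d:=\max_{j\leq n_k}d_j=O(\log n_k)$. Since $T_j-T_{j-1}\leq\Delta_{R_j+d+1}-\Delta_{R_{j-1}}$, the sequence $\max_{j\leq n_k}(T_j-T_{j-1})/a_k$ is tight, whence $\Qb(\tau>t)=O(t^{-\gamma})$. The first visit to the root of a block already produces a geometric number of entries with mean at least $K/2$, so $\Qb(\tau>cy)\geq c\Pb(\xi^*>y)$ for large $y$. Thus $\Pb(\xi^*>y)=O(y^{-\gamma})$ is necessary, while $o(y^{-\gamma})$ is sufficient.

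\section{The lattice effect}\label{s:lat}
We now fix an offspring law as in Theorem \ref{t:lat} and vary $\beta$. Put $\sigma=\log(1/\mu)+2\pi\ii$ and $s=\sigma/\log\beta$, so that $\mathrm{Re}\,s=\gamma$ and $\mu\beta^s=1$. Substituting $t=\beta^ny$ in the $n$th term of \eqref{e:psi} gives
\[\int_1^\beta\psi_m(t)t^{s-\gamma-1}\d t=c_h\int_0^\infty y^{s-1}\Pb(2\Lambda W_m>y)\,\d y=\frac{c_h2^s}{s}\,\Eb[\Lambda^s]\,\Eb[W_m^s].\]
Given the block, thin the entries into a trap at $x$ by retaining each with probability $1-1/\beta$. The number retained is a sum of $L_x$ independent geometric variables with ratio $\vartheta_x=(1-1/\beta)/(N_x+1)$, each of which has mean at most $1/N_x$. A sum of $i\geq1$ independent standard exponential variables has $s$th moment $\Gamma(i+s)/\Gamma(i)$. So \eqref{e:Psi} yields
\begin{equation}\label{e:fou}
\int_1^\beta\Psi(t)t^{s-\gamma-1}\d t=\frac{c_h}{\ell s}\left(\frac{2\beta}{\beta-1}\right)^sg_1(\beta)g_2(\beta),
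\end{equation}
where
\[g_1(\beta):=\Eb[\Lambda^s],\qquad g_2(\beta):=\Eb_\Qb\Big[\sum_{x\in\Ic}K_x\phi_x\Big],\qquad\phi_x:=\sum_{i\geq1}\binom{L_x+i-1}{i}\vartheta_x^i(1-\vartheta_x)^{L_x}\frac{\Gamma(i+s)}{\Gamma(i)}.\]
If $\Psi$ is constant then the left-hand side of \eqref{e:fou} vanishes. We show that each of $g_1$ and $g_2$ has few zeros. For the backbone factor we change the bias within a block, a device used for the speed in \cite{BT}.

\begin{lem}\label{l:g2}
For every $\beta_0>1$ the function $g_2$ has finitely many zeros in $[\beta_0,\infty)$.
\end{lem}
\begin{proof}
We show that $g_2$ is analytic on $(1,\infty)$ and has a non-zero limit at infinity.

By \eqref{e:blk}, $g_2$ is a sum, over blocks, $x$ and $i$, of explicit functions which extend holomorphically to complex $\beta$. Fix $\beta_1>1$ and a small $\varepsilon>0$. On a small enough complex disc about $\beta_1$, each of $\beta/(1+\beta N_x)$, $1/(1+\beta N_x)$, $\vartheta_x$ and $1-\vartheta_x$ has modulus at most $e^\varepsilon$ times its value at $\beta_1$, uniformly in $N_x\geq1$. On this disc we also have $|\Gamma(i+s)|/\Gamma(i)\leq C_\varepsilon e^{\varepsilon i}$. Let $B$ be a sum of $L_x$ independent geometric variables with ratio $\vartheta_x(\beta_1)$. For small $\varepsilon$ we have $\Eb[e^{2\varepsilon B}]\leq e^{3\varepsilon L_x/N_x}$, so the moduli of the terms of $\phi_x$ sum to at most
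\[C_\varepsilon e^{\varepsilon L_x}\Eb[e^{2\varepsilon B}\ind_{\{B\geq1\}}]\leq C_\varepsilon e^{\varepsilon L_x}\Eb[e^{2\varepsilon B}-1]\leq C_\varepsilon e^{5\varepsilon L_x}/N_x.\]
The whole series is thus dominated on the disc by $C_\varepsilon\Eb_\Qb[e^{6\varepsilon\zeta}\sum_{x\in\Ic}\kappa_x]$, computed at bias $\beta_1$. For small $\varepsilon$ this is finite, by Lemma \ref{l:ent} and the exponential tail of $\zeta$. Hence $g_2$ is analytic.

Now let $\beta\to\infty$ along the reals, so that $s\to0$. Once $\gamma\leq1$ we have $|\Gamma(i+s)|/\Gamma(i)\leq i$, and hence $|\phi_x|\leq L_x/N_x$. By \eqref{e:blk}, $\Qb(\zeta=1)=\Eb[\beta N/(1+\beta N)]\to1$. The second moment of $\zeta\sum_{x\in\Ic}\kappa_x$ stays bounded, so the blocks with $\zeta\geq2$ contribute $o(1)$. For a block with $\zeta=1$ we have $\phi_x\to1/(N_x+1)$. By dominated convergence, $g_2(\beta)\to\Eb[K/(N+1)]>0$.
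\end{proof}

The trap factor needs a different argument, because $\Lambda$ may vanish at complex values of $\beta$ arbitrarily close to the real axis. We use Denjoy's case of the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{Ho}. Suppose that a smooth function $g$ on a compact interval satisfies
\begin{equation}\label{e:den}
\sup|g^{(m)}|\leq C^{m+1}\big(m\log(2m)\big)^m\qquad\text{for all }m\geq1.
\end{equation}
The theorem states that if $g$ and all its derivatives vanish at one point, then $g\equiv0$. By Rolle's theorem, applied to the real and imaginary parts, such a function is either identically zero or has finitely many zeros.

\begin{lem}\label{l:g1}
For every $\beta_0>1$ the function $g_1$ has finitely many zeros in $[\beta_0,\infty)$.
\end{lem}
\begin{proof}
The law of $(\hat Z_j)_{j\geq0}$ does not depend on $\beta$. Write $\Lambda(\lambda)=\sum_je^{-j\lambda}\hat Z_j$ and $g(\lambda)=g_1(e^\lambda)=\Eb[\Lambda(\lambda)^{\sigma/\lambda}]$. Put $a=\log\beta_0$ and $\Sigma=\Lambda(a/4)\geq1$. The last part of Lemma \ref{l:rev} applies and, with Minkowski's inequality, gives $\Vert\Sigma\Vert_p\leq Cp$ for all $p\geq1$.

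Let $J=\lceil(4/a)\log(2\Sigma)\rceil$. Take $\lambda\geq a$ and complex $z$ with $|z|\leq(a/2)\wedge(1/J)$. In the series $\Lambda(\lambda+z)$, the term $j=0$ is at least $1$ and the terms with $j\leq J$ have non-negative real part. The moduli of the remaining terms sum to at most $e^{-Ja/4}\Sigma\leq1/2$. Thus
\[1/2\leq\mathrm{Re}\,\Lambda(\lambda+z)\leq|\Lambda(\lambda+z)|\leq\Sigma.\]
It follows that $\Lambda(\lambda+z)^{\sigma/(\lambda+z)}$ is holomorphic on this random disc and bounded there by $C\Sigma^C$. Cauchy's estimate gives
\[\Big|\frac{\d^m}{\d\lambda^m}\Lambda(\lambda)^{\sigma/\lambda}\Big|\leq C\Sigma^C\,m!\,\big(C\log(2\Sigma)\big)^m.\]
Since $\log(2\Sigma)\leq\log(2m)+\Sigma/m$, we have $\Vert\log(2\Sigma)\Vert_{2m}\leq C\log(2m)$. We may therefore differentiate under the expectation, and the Cauchy-Schwarz inequality shows that $g$ satisfies \eqref{e:den} on $[a,\infty)$.

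Finally $1\leq\Lambda(\lambda)\leq\Sigma$, so $g(\lambda)\to1$ as $\lambda\to\infty$ by dominated convergence. Thus $g$ has no zeros in $[a',\infty)$ for some $a'>a$. By Denjoy's theorem it has finitely many in $[a,a']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lat}]
By \eqref{e:fou} and Lemmas \ref{l:g2} and \ref{l:g1} with $\beta_0=\mu^{-1/2}$, the function $\Psi$ is constant for at most finitely many $\beta>\mu^{-1/2}$.

Suppose that some centring and scaling of $\Delta_n$ has a non-degenerate limit. By Theorem \ref{t:gw} and the convergence of types theorem, the laws of $\Vc_1$ for different $\varsigma$ are all of one type. Comparing L\'evy measures, for every $\varsigma>0$ there is $a>0$ such that
\[\Psi(\varsigma^{1/\gamma}x)=a^{-\gamma}\Psi(ax)\qquad\text{for all }x>0.\]
Taking the supremum over $x$ gives $a=1$, and so $\Psi$ is constant. For $1<\gamma<2$ the same argument applies to $|X_n|$, whose subsequential limits are the variables $-\nu_\beta\Vc_{\nu_\beta}$.
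\end{proof}

\end{document}
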